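\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\title{Greedy antichains and the reverse mathematics of interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{characterization}{Characterization Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[2]{\left\{\,{#1}\mid{#2}\,\right\}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\PI}{\ensuremath{\boldsymbol\Pi^0_1}}
\newcommand{\SI}{\ensuremath{\boldsymbol\Sigma^0_1}}
\newcommand{\DE}{\ensuremath{\boldsymbol\Delta^0_1}}
\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}_0}}
\newcommand{\PP}{\ensuremath{\mathbf{P}}}
\newcommand{\QQ}{\ensuremath{\mathbf{Q}}}
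\newcommand{\LL}{\ensuremath{\mathbf{L}}}
\newcommand{\tpt}{\ensuremath{\mathbf{2} \oplus \mathbf{2}}}
\newcommand{\tpo}{\ensuremath{\mathbf{3} \oplus \mathbf{1}}}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Marcone showed that \RCA\ proves the Fishburn--Mirkin theorem: the
interval orders are exactly the partial orders omitting \tpt. We give a
short proof of his result. The points of the representation are the
maximal antichains obtained by extending finite antichains greedily, and
the key observation is that equality between them is decidable. The same
idea yields the characterization of proper interval orders in \RCA. We
also include short proofs that the stronger forms of the two
characterizations are equivalent to \WKL.
\end{abstract}
\maketitle

Any family of nonempty intervals of a linear order is partially ordered
by the relation ``lies entirely to the left of''. The partial orders that
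arise in this way, repetitions of intervals being allowed, are the
\emph{interval orders}. Those arising from a family in which no interval
strictly contains another are the \emph{proper interval orders}. Both
classes are treated at length in \cite{Fishburn}.

Both are also described by forbidden suborders. Write
$\mathbf{m} \oplus \mathbf{n}$ for the union of a chain of $m$ elements
and a chain of $n$ elements with no comparabilities between them. The
first description is due to Fishburn (\cite{Fishburn-char}) and Mirkin
(\cite{Mirkin}), and was anticipated by Wiener (\cite{Wiener}).

\begin{characterization}\label{char}
The interval orders are the partial orders not containing \tpt.
\end{characterization}

The second goes back, for finite orders, to Scott and Suppes
(\cite{Scott-Suppes}; see \cite[Theorem 2.7]{Fishburn} for the general
case).

\begin{characterization}\label{char-proper}
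The proper interval orders are the partial orders containing neither
\tpt\ nor \tpo.
\end{characterization}

The oldest approach to Characterization Theorem \ref{char} takes the
maximal antichains as the points of the linear order, and assigns to $p$
the set of maximal antichains containing $p$. This is the construction of
instants from events of Russell and Wiener
(\cite{Russell14,Wiener}); Russell later used a well-ordering of the
events to obtain the instants (\cite{Russell36}). See \cite{Lueck} for a
modern study of this construction and \cite{Pouzet-Zaguia} for a recent
application.

\bigskip

Marcone (\cite{Marcone}) determined which set existence axioms the two
theorems require for countable partial orders, and Fiori-Carones and
Marcone (\cite{FCM}) carried out a related analysis for interval graphs.
The relevant subsystems of second order arithmetic are \RCA, which has
\DE-comprehension and \SI-induction, and \WKL, which in addition asserts
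that every infinite binary tree has a path. We refer to \cite{sosoa} for
both.

\section{Overview of results and plan of the paper}

Our purpose is to give a simpler proof of the main theorem of
\cite{Marcone}.

\begin{theorem}[Marcone]\label{main}
Characterization Theorem \ref{char} is provable in \RCA.
\end{theorem}

The only earlier proof we know is the original one
(\cite[\S3 and Theorem 4.2]{Marcone}). It first analyzes a quasi-order on
the formal endpoints of a finite partial order, and then describes how
its equivalence classes split when an element is added. The linear order
is built in stages. Each stage inserts a new approximation to every
endpoint, through a case analysis that has to preserve three invariants.

We return instead to maximal antichains. There are two obstacles to using
them in \RCA. A countable interval order may have uncountably many, and
if we select a sequence of them then equality between its terms is in
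general only \PI, so that we cannot remove repetitions and form the
linear order. Both obstacles disappear if we use the \emph{greedy}
extensions $A_x$ of the finite antichains $x$, because
\[
A_x = A_y \iff x \subseteq A_y \land y \subseteq A_x,
\]
and the right-hand side is a finite condition. Greedy extension is
folklore, and the remaining verifications are the classical ones. Our
contribution is the observation that this equivalence makes the classical
construction effective. The proof, in Section \ref{sect:RCA}, uses
neither endpoints nor the finite case of the theorem.

For completeness we also prove the other three theorems stated in
\cite[\S1]{Marcone}. The variants of the notion of interval order that
occur in them are recalled in Section \ref{sect:def}.

\begin{theorem}[Marcone]\label{main-WKL}
Over \RCA, each of the four versions of Characterization Theorem
\ref{char} for 1-1, closed, 1-1 closed, and distinguishing interval
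orders is equivalent to \WKL.
\end{theorem}

\begin{theorem}[Marcone]\label{main-proper}
Characterization Theorem \ref{char-proper} is provable in \RCA.
\end{theorem}

\begin{theorem}[Marcone]\label{main-proper-WKL}
Over \RCA, each of the four versions of Characterization Theorem
\ref{char-proper} for proper 1-1, proper closed, proper 1-1 closed, and
proper distinguishing interval orders is equivalent to \WKL.
\end{theorem}

Theorem \ref{main-WKL} is proved in Section \ref{sect:WKL} and the last
two theorems in Section \ref{sect:proper}; neither section is needed for
Theorem \ref{main}. For Theorem \ref{main-proper} we again avoid the
construction of \cite{Marcone}, this time by extending finite cuts
greedily. For the equivalences with \WKL\ we only streamline Marcone's
compactness and coding arguments. We do not revisit his further results
on the implications between the individual variants.

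No result about interval orders is assumed. We use freely that \RCA\
proves closure under primitive recursion and minimization, \SI\ bounding,
and bounded \SI\ comprehension (\cite[\S II.3]{sosoa}). A system named in
parentheses at the start of a statement is the one in which we are
working.

\section{Definitions and elementary facts}\label{sect:def}

The definitions are those of \cite{Marcone}. The domain of a partial
order $\PP = (P, {\leq_P})$ is a subset of $\N$, whose usual order is
written $<_\N$. Finite sets and tuples are identified with their codes.
We write $p \parallel q$ when neither $p <_P q$ nor $q <_P p$; in
particular $p \parallel p$. An \emph{antichain} is a set $A \subseteq P$
such that $p \parallel q$ for all $p,q \in A$.

\begin{definition}\label{def:io}
(\RCA) A \emph{representation} of \PP\ consists of a linear order \LL\
and a set $F \subseteq P \times L$ whose sections
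$F(p) = \set{x \in L}{(p,x) \in F}$ satisfy, for all $p,q \in P$:
\begin{itemize}
\item[(i1)] $F(p)$ is nonempty and convex in \LL;
\item[(i2)] $p <_P q$ if and only if $x <_L y$ for all $x \in F(p)$ and
$y \in F(q)$.
\end{itemize}
The representation is \emph{1-1} if $p \neq q$ implies $F(p) \neq F(q)$,
and \emph{proper} if $F(p) \subsetneq F(q)$ never holds.

A \emph{closed representation} consists of a linear order \LL\ and
functions $f_0,f_1 : P \to L$ such that, for all $p,q \in P$,
\[
f_0(p) \leq_L f_1(p) \qquad \text{and} \qquad
p <_P q \iff f_1(p) <_L f_0(q).
\]
It is \emph{1-1} if $p \mapsto (f_0(p),f_1(p))$ is injective,
\emph{distinguishing} if $(i,p) \mapsto f_i(p)$ is injective, and
\emph{proper} if $f_0(p) <_L f_0(q) \iff f_1(p) <_L f_1(q)$ for all
$p,q$.

We call \PP\ an \emph{interval order} if it has a representation. We call
it a 1-1 interval order, a proper closed interval order, and so on, if it
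has a representation of the kind named.
\end{definition}

\begin{remark}\label{trivial}
A distinguishing representation is 1-1. A closed representation gives the
representation $F(p) = \set{x}{f_0(p) \leq_L x \leq_L f_1(p)}$, which is
1-1, or proper, whenever the closed one is.
\end{remark}

\begin{definition}
(\RCA) \PP\ \emph{does not contain} \tpt\ if for all $a,b,c,d \in P$
\begin{equation}\label{22}
a <_P b \land c <_P d \implies a <_P d \lor c <_P b,
\end{equation}
and it \emph{does not contain} \tpo\ if for all $a,b,c,d \in P$
\begin{equation}\label{31}
a <_P b <_P c \implies a <_P d \lor d <_P c.
\end{equation}
\end{definition}

In \cite{Marcone} the conclusions are written with $\leq_P$. This is
equivalent, since equality in one disjunct makes the other hold strictly.

\begin{lemma}\label{overhang}
(\RCA) Let $(\LL,F)$ be a representation of \PP. If $p <_P r$ and
$q \not<_P r$ then $F(q)$ has a point above all of $F(p)$. Dually, if
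$r <_P p$ and $r \not<_P q$ then $F(q)$ has a point below all of $F(p)$.
\end{lemma}
\begin{proof}
In the first case (i2) gives $y \in F(q)$ and $z \in F(r)$ with
$z \leq_L y$, and shows that $z$ is above all of $F(p)$. The second case
is symmetric.
\end{proof}

This gives the easy half of both characterizations.

\begin{cor}\label{easy}
(\RCA) An interval order does not contain \tpt, and a proper interval
order does not contain \tpo\ either.
\end{cor}
\begin{proof}
If \eqref{22} fails then each of $F(a)$ and $F(c)$ has a point above all
of the other, which is absurd. If \eqref{31} fails then $F(d)$ has points
on both sides of $F(b)$, so $F(b) \subsetneq F(d)$ by convexity.
\end{proof}

\section{The proof in \RCA}\label{sect:RCA}

Together with Corollary \ref{easy}, the next result is Theorem
\ref{main}.

\begin{theorem}\label{greedy}
(\RCA) If \PP\ does not contain \tpt\ then \PP\ has a representation.
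\end{theorem}
\begin{proof}
Let $S$ be the set of finite antichains of \PP. For $x \in S$ define
$A_x \subseteq P$ by recursion along $<_\N$: for $p \in P$,
\begin{equation}\label{rec}
p \in A_x \iff p \parallel q \text{ for all $q \in x$ and for all
$q \in A_x$ with $q <_\N p$}.
\end{equation}
The set $\set{(x,p)}{x \in S \land p \in A_x}$ exists by primitive
recursion. By \eqref{rec}, $A_x \cup x$ is an antichain, and so by
\eqref{rec} again $x \subseteq A_x$. It follows that $A_x$ is a maximal
antichain: every $p \in P \setminus A_x$ is strictly above or strictly
below some element of $A_x$.

\begin{claim}
$A_x = A_y$ if and only if $x \subseteq A_y$ and $y \subseteq A_x$.
\end{claim}
\begin{proof}
The forward direction is clear. Assume the two inclusions, and suppose
that $p$ is the $<_\N$-least number on which $A_x$ and $A_y$ differ, say
$p \in A_x \setminus A_y$. By \eqref{rec} we have $p \nparallel q$ for
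some $q$ such that either $q \in y$, or $q \in A_y$ and $q <_\N p$. In
both cases $q \in A_x$, which is impossible because $A_x$ is an
antichain.
\end{proof}

By the Claim, \DE-comprehension yields the set of least indices
\[
L = \set{x \in S}{\forall y <_\N x\; (y \in S \implies A_y \neq A_x)},
\]
and every $A_y$ equals $A_x$ for exactly one $x \in L$. For $x,y \in L$
and $p \in P$ put
\[
x <_L y \iff \exists a \in A_x\, \exists b \in A_y\; a <_P b,
\qquad F(p) = \set{x \in L}{p \in A_x}.
\]

The relation $<_L$ is irreflexive because each $A_x$ is an antichain. For
transitivity, let $a <_P b$ witness $x <_L y$ and let $c <_P d$ witness
$y <_L z$. Since $b,c \in A_y$ we have $c \not<_P b$, so \eqref{22} gives
$a <_P d$, and $x <_L z$. If $x \neq y$ then one of $A_x$ and $A_y$ has
an element outside the other, and maximality gives $x <_L y$ or
$y <_L x$. Thus $<_L$ is a strict linear order. In particular the \SI\
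formula $x <_L y$ is equivalent to the \PI\ formula
$x \neq y \land y \not<_L x$, and \LL\ exists by \DE-comprehension.

We check (i1). If $p \parallel q$ then $A_{\{p,q\}}$ contains $p$ and
$q$, so $F(p) \cap F(q) \neq \emptyset$. Taking $q = p$ we see that
$F(p) \neq \emptyset$. If $z \in L \setminus F(p)$, maximality gives
$q \in A_z$ with $p <_P q$ or $q <_P p$. Accordingly $z$ is above all of
$F(p)$ or below all of $F(p)$. Hence $F(p)$ is convex.

We check (i2). If $p <_P q$ then all of $F(p)$ is below all of $F(q)$, by
the definition of $<_L$. If $p \not<_P q$ then either $q <_P p$, and
$F(q)$ is below $F(p)$, or $p \parallel q$, and the two sets meet. As
they are nonempty, in neither case is $F(p)$ below $F(q)$.
\end{proof}

\begin{remark}
No unbounded search is really involved. If $x,y \in L$ are distinct then,
by the Claim and up to symmetry, some $p \in x$ is not in $A_y$. By
\eqref{rec}, $p$ is comparable with an element of $y$ or with an earlier
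element of $A_y$, and this comparison decides the order of $x$ and $y$.
So \LL\ and $F$ are primitive recursive in \PP, uniformly.
\end{remark}

\section{Equivalences with \WKL}\label{sect:WKL}

By a \emph{\PI\ linear quasi-order} on a set $X$ we mean a \PI\ formula,
possibly with parameters, defining a reflexive and transitive relation on
$X$ under which any two elements are comparable. The relation need not
exist as a set, and the lemmas about this notion are schemes. For
$p,q \in P$ let
\begin{align*}
p \preceq_0 q & \iff \forall r \in P\, (r <_P p \implies r <_P q),\\
p \preceq_1 q & \iff \forall r \in P\, (q <_P r \implies p <_P r).
\end{align*}
By \eqref{22}, both are \PI\ linear quasi-orders if \PP\ does not contain
\tpt.

The next lemma is a version of the usual ordering of formal endpoints
(compare \cite[Lemmas 3.2 and 6.7]{Marcone}). Let $P^*$ consist of two
copies $p^-$ and $p^+$ of each $p \in P$.

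\begin{lemma}\label{merge}
(\RCA) For $i = 0,1$ let $R_i$ be a \PI\ linear quasi-order on $P$
contained in $\preceq_i$. Then
\begin{align*}
p^- \preceq^* q^- & \iff p \mathrel{R_0} q, &
p^+ \preceq^* q^- & \iff p <_P q,\\
p^+ \preceq^* q^+ & \iff p \mathrel{R_1} q, &
q^- \preceq^* p^+ & \iff p \not<_P q
\end{align*}
defines a \PI\ linear quasi-order on $P^*$. If $R_0$ and $R_1$ are linear
orders that exist as sets, then so is $\preceq^*$, and $f_0(p) = p^-$,
$f_1(p) = p^+$ is a distinguishing representation of \PP. It is proper if
moreover $R_0 = R_1$.
\end{lemma}
\begin{proof}
Everything except transitivity can be read off the definition. As any two
elements are comparable, a failure of transitivity gives a cycle
$u \preceq^* v \preceq^* w \preceq^* u$ in which both signs occur. After
a rotation the cycle is
\[
p^- \preceq^* q^- \preceq^* r^+ \preceq^* p^- \qquad \text{or} \qquad
p^+ \preceq^* q^+ \preceq^* r^- \preceq^* p^+.
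\]
The first gives $p \preceq_0 q$, $r \not<_P q$ and $r <_P p$. The second
gives $p \preceq_1 q$, $q <_P r$ and $p \not<_P r$. Both are
contradictory.
\end{proof}

We need two standard equivalents of \WKL\ over \RCA. The first is that
every infinite tree $T \subseteq \N^{<\N}$ which is bounded by a function
has a path (\cite[Lemma IV.1.4]{sosoa}). The second is that any two
injections $g,h : \N \to \N$ with disjoint ranges have a
\emph{separator}, that is, a set containing the range of $g$ and disjoint
from the range of $h$ (\cite[Lemma IV.4.4]{sosoa}).

\begin{lemma}\label{linearize}
(\WKL) Every \PI\ linear quasi-order on a set $X$ contains a linear order
on $X$ that exists as a set.
\end{lemma}
\begin{proof}
Let the quasi-order be $\forall w\, \theta(u,v,w)$ with $\theta$ bounded.
Consider the bounded tree of finite sequences whose $t$-th term is a
linear order on $X \cap [0,t)$ that extends the earlier terms and
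contains only pairs $(u,v)$ with $\forall w <_\N t\; \theta(u,v,w)$. The
restriction of the quasi-order to any $X \cap [0,t)$ exists by bounded
\SI\ comprehension. Breaking its ties by $<_\N$ and taking restrictions,
we get a node of length $t+1$. So the tree has a path, and the union of
the terms of this path is the required order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-WKL}]
Assume \WKL, and let \PP\ not contain \tpt. Apply Lemma \ref{linearize}
to $\preceq_0$ and $\preceq_1$, and then Lemma \ref{merge}, to get a
distinguishing representation. By Remark \ref{trivial} and Corollary
\ref{easy} all four versions follow.

For the reversals we adapt the coding of \cite[Lemma 5.4]{Marcone}. Let
$g$ and $h$ be injections with disjoint ranges. The partial order \QQ\ is
the union of the blocks
\[
Q_k = \{a_k,b_k\} \cup \set{c_k^n, d_k^n}{n \in \N},
\]
with all of $Q_k$ below all of $Q_l$ when $k <_\N l$. The only strict
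relations inside $Q_k$ are those of the chain
\[
d_k^n <_Q a_k <_Q c_k^n \ \text{ if } g(n) = k, \qquad
d_k^n <_Q b_k <_Q c_k^n \ \text{ if } h(n) = k.
\]
\QQ\ exists in \RCA, and each block has at most one such chain. A copy of
\tpt\ would lie within a single block, so there is none. Each of the four
versions therefore gives \QQ\ a closed representation or a 1-1
representation. In both cases we find a separator.

In a closed representation, Lemma \ref{overhang} applied with $r = c_k^n$
shows that $f_1(a_k) <_L f_1(b_k)$ if $g(n) = k$, and
$f_1(b_k) <_L f_1(a_k)$ if $h(n) = k$. So
$\set{k}{f_1(a_k) <_L f_1(b_k)}$ is a separator.

In a 1-1 representation, let $z_k$ be the $<_\N$-least point lying in
exactly one of $F(a_k)$ and $F(b_k)$. Lemma \ref{overhang} and convexity
give $F(a_k) \subseteq F(b_k)$ if $g(n) = k$, and
$F(b_k) \subseteq F(a_k)$ if $h(n) = k$. So $\set{k}{z_k \in F(b_k)}$ is
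a separator.
\end{proof}

\section{Proper interval orders}\label{sect:proper}

Maximal antichains do not give a proper representation even of
$\mathbf{2} \oplus \mathbf{1}$. We therefore use cuts as points, in the
spirit of Walker's construction of instants (see \cite{Lueck,Thomason}).
The argument runs parallel to that of Section \ref{sect:RCA}, and
resembles the familiar one that extends each node of a tree without dead
ends to a leftmost path.

Let $\preceq$ be a \PI\ linear quasi-order on $X$, and write $u \prec v$
for the \SI\ formula $v \not\preceq u$. A \emph{finite cut} is a pair
$(D,U)$ of finite subsets of $X$ such that $u \prec v$ for all $u \in D$
and $v \in U$.

\begin{lemma}\label{cuts}
(\RCA) For every \PI\ linear quasi-order on $X$ there are a linear order
\LL\ and a sequence $(C_x)_{x \in L}$ of subsets of $X$ such that:
\begin{enumerate}[(a)]
\item if $u \in C_x$ and $v \in X \setminus C_x$ then $u \prec v$;
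\item for every finite cut $(D,U)$ some $C_x$ contains $D$ and is
disjoint from $U$;
\item $x \leq_L y$ if and only if $C_x \subseteq C_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \SI\ bounding, being a finite cut is a \SI\ property. Let $S$ be the
set of triples $(D,U,w)$ such that $w$ witnesses that $(D,U)$ is a finite
cut. Any $n \in X$ can be added to one side of a finite cut $(D,U)$,
since otherwise $v \preceq n \preceq u$ for some $u \in D$ and $v \in U$.
So for $x = (D,U,w) \in S$ and $n \in \N$ we may let $e(x,n)$ be the
$<_\N$-least $(D',U',w') \in S$ with
\[
D \subseteq D', \qquad U \subseteq U', \qquad
D' \cup U' = D \cup U \cup (\{n\} \cap X).
\]
Note that $e(x,n)$ does not depend on $w$.

Put $x_0 = x$ and $x_{n+1} = e(x_n,n)$, and let $C_x$ be the union of the
first components of the $x_n$. The union of the second components is
$X \setminus C_x$. Hence $(C_x)_{x \in S}$ exists by \DE-comprehension,
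and it satisfies (a) and (b).

\begin{claim}
Let $m$ exceed all elements of the four finite sets in $x$ and $y$. If
$C_x$ and $C_y$ agree below $m$ then $C_x = C_y$.
\end{claim}
\begin{proof}
The first two components of $x_m$ are $C_x \cap [0,m)$ and
$(X \setminus C_x) \cap [0,m)$, so they are also those of $y_m$. Thus
$x_{m+1} = y_{m+1}$, and by induction $x_n = y_n$ for all $n >_\N m$.
\end{proof}

As before, the Claim allows us to form the set $L \subseteq S$ of least
indices. By (a), any two of the sets $C_x$ are comparable under
inclusion, so (c) defines a linear order on $L$. This order exists
because on $L$ the \PI\ formula $C_x \subseteq C_y$ is equivalent to the
\SI\ formula $x = y \lor C_y \nsubseteq C_x$.
\end{proof}

Let $R$ be the intersection of $\preceq_0$ and $\preceq_1$. The following
fact is classical (\cite{Luce}).

\begin{lemma}\label{trace}
(\RCA) If \PP\ contains neither \tpt\ nor \tpo\ then $R$ is a \PI\ linear
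quasi-order.
\end{lemma}
\begin{proof}
Since $\preceq_0$ and $\preceq_1$ are linear, two $R$-incomparable
elements can be named $p$ and $q$ so that $p \not\preceq_0 q$ and
$q \not\preceq_1 p$. Then there are $a <_P p <_P c$ with $a \not<_P q$
and $q \not<_P c$, against \eqref{31}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-proper}]
One direction is Corollary \ref{easy}. For the other, let \PP\ contain
neither \tpt\ nor \tpo. Apply Lemma \ref{merge} with $R_0 = R_1 = R$, and
then Lemma \ref{cuts} to $(P^*, {\preceq^*})$. Put
\[
F(p) = \set{x \in L}{p^- \in C_x \land p^+ \notin C_x}.
\]
These sets are convex by (c). If $p \parallel q$ then
$(\{p^-,q^-\},\{p^+,q^+\})$ is a finite cut, so $F(p)$ meets $F(q)$ by
(b). In particular $F(p) \neq \emptyset$. If $p <_P q$, $x \in F(p)$ and
$y \in F(q)$, then $p^+ \preceq^* q^- \in C_y$. By (a) we get
$p^+ \in C_y \setminus C_x$, so $x <_L y$. Now (i2) follows as in the
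last paragraph of the proof of Theorem \ref{greedy}.

For properness, suppose that $x \in F(q) \setminus F(p)$. We find a point
of $F(p) \setminus F(q)$.
\begin{itemize}
\item If $p^- \notin C_x$ then $q^- \prec^* p^-$ by (a), hence
$q^+ \prec^* p^+$. Apply (b) to the finite cut $(\{p^-,q^+\},\{p^+\})$.
\item Otherwise $p^+ \in C_x$. Then $p^+ \prec^* q^+$ by (a), hence
$p^- \prec^* q^-$. Apply (b) to the finite cut
$(\{p^-\},\{p^+,q^-\})$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-proper-WKL}]
Assume \WKL, and let \PP\ contain neither \tpt\ nor \tpo. By Lemmas
\ref{trace} and \ref{linearize}, $R$ contains a linear order. Using it as
both $R_0$ and $R_1$ in Lemma \ref{merge} we get a proper distinguishing
representation. By Remark \ref{trivial} and Corollary \ref{easy} all four
versions follow.

For the reversals, take $g$, $h$ and \QQ\ as in the proof of Theorem
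\ref{main-WKL} and delete all the $d_k^n$. No block now has a chain of
three elements, so the resulting order contains neither \tpt\ nor \tpo.
Each of the four versions gives it a closed representation or a proper
1-1 representation. In the closed case we obtain a separator as before,
since that argument did not use the $d_k^n$.

In the proper 1-1 case neither of $F(a_k)$ and $F(b_k)$ contains the
other. Let $x_k \in F(a_k) \setminus F(b_k)$ and
$y_k \in F(b_k) \setminus F(a_k)$ be $<_\N$-least. If $g(n) = k$ then
$F(b_k)$ has a point above $x_k$ by Lemma \ref{overhang}, and its
convexity forces $x_k <_L y_k$. Symmetrically, $y_k <_L x_k$ if
$h(n) = k$. So $\set{k}{x_k <_L y_k}$ is a separator.
\end{proof}

\end{document}
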